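\documentclass[10pt,aps,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{The self-similar Higgs boson beyond one loop: gauge-invariant Tsallis form factors from the gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs couplings with the $q$-exponential (Tsallis) form factor $F_q(k_E^2)=[1+(q-1)k_E^2/M^2]^{-1/(q-1)}$ are known to give finite one-loop corrections to the Higgs mass for $1<q<2$, in a Lagrangian that is not gauge invariant. We construct an exactly gauge-invariant theory with these form factors. The fluctuating size of the Higgs is identified with the time of the gradient flow, and the flowed fields are averaged over it. The gauge bosons and fermions keep their local Standard Model action. Using the renormalization theorem for the flow, we show that for $1<q<3$ the Higgs mass parameter and quartic coupling need no counterterm at any order of perturbation theory. The upper limit is sharp. Heavy states decouple to all orders, including those that reach the Higgs only through gauge interactions. For $q=11/9$, $4/3$ and $5/3$ the one-loop tuning satisfies $\Delta\leq10$ up to $M=4.8$--$5.6$~TeV. A positive size distribution gives the tree-level oblique parameter $S=8\pi v^2/M^2$. A weight of zero mean removes this contribution, preserves finiteness and gives $\Delta<2$ at $M=1$~TeV. The results concern Euclidean Green functions, and unitarity at the scale $M$ remains open.
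\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================
No symmetry of the Standard Model (SM) protects the Higgs mass, $m_h\simeq125$~GeV, from physics at shorter distances. With loop momenta cut off at $\Lambda$, the leading one-loop shift is~\cite{Veltman}
\begin{equation}
\delta m_h^2=-\frac{3\Lambda^2}{8\pi^2v^2}\left(m_h^2+2m_W^2+m_Z^2-4m_t^2\right),
\label{eq:veltman}
\end{equation}
where $v\simeq246$~GeV. The tuning $\Delta\equiv|\delta m_h^2|/m_h^2$ exceeds one already at $\Lambda\simeq550$~GeV. A heavy particle of mass $M_X$ has a similar effect, with $M_X$ in place of $\Lambda$~\cite{Peskin}. Each further loop costs only a fixed numerical factor. A mechanism that is to stabilize a large hierarchy must therefore work at every loop order.

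One class of proposals softens the loops with form factors. They are placed in the kinetic terms in the Lee--Wick SM and its extensions~\cite{GOW,EGOW,CaroneLebed}, in the nonlocal SM~\cite{BiswasOkada} and in asymptotically nonlocal theories~\cite{BC1,BC2}. In particular, Boos and Carone~\cite{BC2} obtained a scalar mass that is finite to all orders in a Yang--Mills theory without fermions, in which the gauge and scalar propagators each have at least three poles. Smeared vertices built from entire functions appear in Refs.~\cite{EMKW,Nortier}.

Ahmadvand~\cite{Ahmadvand} argued that the internal structure of the Higgs should enter only its vertices, and derived the form factor $F_q$ from a fluctuating size. In that model the one-loop corrections are finite, and heavy states decouple at one loop, for $1<q<2$. Its Higgs--gauge vertices are not gauge invariant, and Ref.~\cite{Ahmadvand} identifies their completion as its main open problem. More recently, Wilson lines~\cite{Terning} have been used to make a nonlocal top Yukawa coupling gauge invariant~\cite{BPR,BBW}. Bittar, Burdman and Wang~\cite{BBW} obtain a finite one-loop top contribution in this way and fit the form factor to collider data. They leave the gauge and quartic interactions for future work.

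Our tool is the gradient flow~\cite{NN,Luscher10}, a covariant smoothing whose renormalization is understood to all orders~\cite{LW,Luscher13,HMS}. It has been extended to scalars and to electroweak observables~\cite{Borgulat,Bali}. The idea of putting flowed fields into an action is familiar from smeared lattice actions~\cite{Stout}, from a proposal for chiral gauge theories~\cite{GK} and from the regularization of nuclear forces~\cite{KE}.

In this paper we average the flowed fields over the flow time and couple the Higgs to the averages. This gives gauge-invariant form factors to all Higgs interactions. We show that the Higgs mass is then finite to all orders for $1<q<3$ and that heavy states decouple to all orders. We know of no earlier construction that achieves this while leaving the action of the gauge bosons and fermions local. Section~\ref{sec:wilson} explains why Wilson lines are not sufficient. Section~\ref{sec:flow} introduces the averaged fields and Sec.~\ref{sec:lagrangian} the Lagrangian. Section~\ref{sec:mass} contains the results on the Higgs mass, Sec.~\ref{sec:pheno} treats tuning and oblique corrections, and Sec.~\ref{sec:rg} the running couplings. Section~\ref{sec:uv} states what remains open and Sec.~\ref{sec:conclusions} concludes. The appendices give the Feynman rules (Appendix~\ref{app:rules}), the proofs of finiteness (Appendix~\ref{app:proof}) and decoupling (Appendix~\ref{app:heavy}), and the one-loop calculation (Appendix~\ref{app:oneloop}).

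%=====================================================================
\section{Gauge invariance and Wilson lines}\label{sec:wilson}
%=====================================================================
Two obstacles arise when the vertex form factors of Ref.~\cite{Ahmadvand} are combined with gauge invariance.\footnote{We work in Euclidean space and write $u=k_E^2$. Gauge fields are anti-Hermitian and include the coupling, so that $D_\mu=\partial_\mu+A_\mu$.}

First, \emph{the kinetic term contains pointlike vertices}. The term $|D_\mu H|^2$ shifts the coefficient $m_H^2$ of $H^\dagger H$ by $3(3g^2+g'^2)\Lambda^2/(64\pi^2)$. Multiplying its seagull vertex by a form factor removes the divergence but violates the Ward identity that ties this vertex to the cubic one.

Second, \emph{straight Wilson lines bring the cutoff back at two loops}. Let the two quarks of the Yukawa vertex be separated by $y$, with a kernel $\mathcal K(y)$ whose Fourier transform is $F$. The colour Wilson line between them has a linearly divergent self-energy~\cite{Polyakov,DV}. With the gluon propagator $e^{-k^2/\Lambda^2}/k^2$, it multiplies the kernel by $1-\delta\,|y|$, where
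\begin{equation}
\delta=\frac{g_s^2C_F}{2}\int\!\frac{\dd^3k}{(2\pi)^3}\frac{e^{-{\bf k}^2/\Lambda^2}}{{\bf k}^2}=\frac{g_s^2C_F\Lambda}{8\pi^{3/2}}
\end{equation}
and $C_F=4/3$. The top loop is proportional to
\begin{equation}
\int_0^\infty\!\dd u\,F^2=4\int\!\dd^4y\,\dd^4y'\,\frac{\mathcal K(y)\mathcal K(y')}{(y-y')^2}.
\end{equation}
The kernel of Ref.~\cite{Ahmadvand} is positive, so the term linear in $\delta$ cannot vanish. The Higgs mass squared thus receives a two-loop contribution proportional to $y_t^2g_s^2\Lambda M$, unless a nonlocal counterterm $|y|\mathcal K(y)$ is tuned against it. The straight lines of Ref.~\cite{BBW} have the same self-energy.

In both cases the Higgs couples to gauge fluctuations of arbitrarily short wavelength. We therefore smear the connection itself.

%=====================================================================
\section{Gradient flow and the $q$-exponential form factor}\label{sec:flow}
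%=====================================================================
Following the idea of superstatistics~\cite{Wilk,Beck}, Ref.~\cite{Ahmadvand} averages a Gaussian $e^{-\beta u}$ over a squared size $\beta$ with the Gamma distribution
\begin{equation}
f(\beta)=\frac{(nM^2)^n}{\Gamma(n)}\,\beta^{n-1}e^{-nM^2\beta},\qquad n\equiv\frac1{q-1}.
\label{eq:gamma}
\end{equation}
We call $\beta$ simply the size. Its first moments are $\langle\beta\rangle=1/M^2$ and $\langle\beta^2\rangle=q/M^4$, and the average is
\begin{equation}
F_q(u)=\int_0^\infty\!\dd\beta\,f(\beta)\,e^{-\beta u}=\left(1+\frac{u}{nM^2}\right)^{-n}.
\label{eq:Fq}
\end{equation}

The Gaussian is a heat kernel at time $\beta$. Its gauge-covariant version is generated by the flow equations~\cite{Luscher10,Luscher13}
\begin{equation}
\partial_tA_\mu(t)=D_\nu G_{\nu\mu}(t),\qquad \partial_t\psi(t)=D^2\psi(t).
\label{eq:flow}
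\end{equation}
Here $D_\mu$ and the field strength $G_{\mu\nu}$ are built from $A_\mu(t)$. The initial values at $t=0$ are the SM gauge fields $A_\mu$ and fermions $\psi$. We define
\begin{align}
\hat A_\mu&=\int_0^\infty\!\dd\beta\,f(\beta)\,A_\mu(\beta),\nonumber\\
\hat\psi&=Z_\chi^{1/2}\int_0^\infty\!\dd\beta\,f(\beta)\,\psi(\beta),\label{eq:hats}\\
\hat H&=\int_0^\infty\!\dd\beta\,f(\beta)\,e^{\beta\hat D^2}H=F_q(-\hat D^2)H,\nonumber
\end{align}
with $\hat D_\mu=\partial_\mu+\hat A_\mu$. The constant $Z_\chi$ renormalizes the flowed fermion and equals one at tree level.

The essential property is that \emph{$\hat A_\mu$ is a connection}. Equations~\eqref{eq:flow} are covariant, so a gauge transformation $U(x)$ of the initial fields acts in the same way at every flow time,
\begin{equation}
A_\mu(\beta)\to UA_\mu(\beta)U^{-1}+U\partial_\mu U^{-1}.
\end{equation}
This law is affine and $\int f\,\dd\beta=1$. Hence $\hat A_\mu$ obeys it too, and $\hat\psi$ and $\hat H$ transform as $\psi$ and $H$. Positivity of $f$ is not needed.

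At linear order the averages multiply $H$, $\psi$ and the transverse part of $A_\mu$ by $F_q$. The nonlinear terms supply the additional vertices that the Ward identities require.

%=====================================================================
\section{Effective Lagrangian}\label{sec:lagrangian}
%=====================================================================
We take $\mathcal L=\mathcal L_0+\mathcal L_H$, where
\begin{align}
\mathcal L_0={}&\sum_{i=1}^3\frac{1}{4g_i^2}\big(G^a_{i,\mu\nu}\big)^2+\sum_\psi\bar\psi\slashed D\psi,\label{eq:L0}\\
\mathcal L_H={}&|\hat D_\mu H|^2+m_H^2\hat H^\dagger\hat H+\lambda(\hat H^\dagger\hat H)^2\nonumber\\
&+\big(y_t\,\hat{\bar Q}_L\,i\sigma^2\hat H^*\,\hat t_R+\dots+{\rm h.c.}\big)\nonumber\\
&+\sum_{i=1}^2\frac{\kappa_i}{4}\big(\hat G^a_{i,\mu\nu}\big)^2.
\label{eq:LH}
\end{align}
The couplings are $g_i=(g',g,g_s)$, the dots stand for the other Yukawa terms, and $\hat G_{\mu\nu}$ is the field strength of $\hat A_\mu$. The coefficients $\kappa_i$ absorb the logarithmic divergence of a closed Higgs loop, and we count them as being of one-loop order.

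Every term is exactly invariant under SU(3)$\times$SU(2)$\times$U(1). The part $\mathcal L_0$ is the local SM without the Higgs, so gauge fixing and anomaly cancellation are unchanged. The free kinetic term of $H$ is also local. For $M\to\infty$ the classical SM Lagrangian is recovered.

Equation~\eqref{eq:LH} attaches one form factor to each leg of a vertex, whereas Ref.~\cite{Ahmadvand} attaches one to each pair of legs. This difference accounts for the larger range of $q$ found below.

%=====================================================================
\section{Corrections to the Higgs mass}\label{sec:mass}
%=====================================================================
\paragraph*{One loop.} Let $\hat H$ have the expectation value $(0,\phi/\sqrt2)^T$. In Landau gauge the complete one-loop potential~\cite{CW}, with the light Yukawa couplings neglected, is (Appendix~\ref{app:oneloop})
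\begin{equation}
V_1=\sum_j\frac{n_j}{32\pi^2}\int_0^\infty\!\dd u\,u\ln\left[1+\frac{m_j^2(\phi)\,F_q^{p_j}(u)}{u}\right].
\label{eq:V1}
\end{equation}
The $m_j^2(\phi)$ are the SM field-dependent masses. The multiplicities are $n_j=1,3,6,3,-12$ for the Higgs, the Goldstone bosons, $W$, $Z$ and top. The exponent is $p_j=2$ for bosons and $p_j=4$ for the top. As in Ref.~\cite{Ahmadvand}, we define $\delta m_H^2=V_1'(v)/v$ and $\delta m_h^2=-2\delta m_H^2$. Then
\begin{align}
8\pi^2v^2\delta m_h^2={}&12m_t^2K_4(m_t^2)-\tfrac32m_h^2\big[K_2(m_h^2)+K_2(0)\big]\nonumber\\
&-6m_W^2K_2(m_W^2)-3m_Z^2K_2(m_Z^2),
\label{eq:dm}
\end{align}
with
\begin{align}
K_p(m^2)&=\int_0^\infty\!\frac{\dd u\,uF_q^p}{u+m^2F_q^p}=\Lambda_p^2+\mathcal O\!\Big(m^2\ln\frac{M^2}{m^2}\Big),\nonumber\\
\Lambda_p^2&=\int_0^\infty\!\dd u\,F_q^p=\frac{M^2}{p+1-q}\quad(q<p+1).
\label{eq:K}
\end{align}
The correction is finite for $q<3$. For $q\geq3$ the boson loops diverge. They all have the same sign, and the top integrand falls faster, so no cancellation is possible.

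\paragraph*{All orders.} We use the following theorem on the flow~\cite{LW,Luscher13,HMS}. Consider a renormalizable gauge theory, regularized so that its BRS identities hold and renormalized in the usual way. Let the gauge modes of the flow be damped as in Eq.~\eqref{eq:damped}. Then the correlation functions of the flowed gauge field and of $Z_\chi^{1/2}$ times the flowed matter fields are finite to all orders at positive flow times, also at coincident points.

The published proofs with flowed fermions are written for vector-like theories, and Appendix~\ref{app:rules} explains their application to $\mathcal L_0$. We make the usual assumption for the SM that, since the anomalies cancel, $\gamma_5$ is treated so as to maintain the BRS identities. Our main result is the following.

\emph{For $1<q<3$, the Euclidean Green functions of Eqs.~\eqref{eq:L0} and~\eqref{eq:LH} are made ultraviolet finite to all orders by the counterterms and factors $Z_\chi$ of $\mathcal L_0$ alone, together with one-loop counterterms for $\kappa_{1,2}$. No counterterm is needed for $m_H^2$ or $\lambda$.}

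By the one-loop result, the statement fails for every $q\geq3$. The absence of a mass counterterm does not rely on discarding power divergences, since the relevant integrals converge.

To see how the result arises, postpone the averages in Eq.~\eqref{eq:hats}. Each occurrence of an averaged field then has its own size, and a contribution of given order takes the form
\begin{equation}
\int\prod_{i=1}^K\dd\beta_i\,f(\beta_i)\;\mathcal A(\beta_1,\dots,\beta_K).
\label{eq:average}
\end{equation}
Appendix~\ref{app:proof} shows that the renormalized amplitude $\mathcal A$ is finite at positive sizes and that, for every $s>1/2$,
\begin{equation}
|\mathcal A|\leq C\prod_{i=1}^K\left[(M^2\beta_i)^{-s}+(M^2\beta_i)^r\right],
\label{eq:bound}
\end{equation}
with $C$ and $r$ independent of the sizes. The reason is that a large loop momentum which enters the Higgs sector must also leave it. It therefore passes through two averaged fields, and both must have a small size. A would-be quadratic divergence, of order $1/\beta$, is thus shared between at least two sizes. The gauge seagull is the simplest example,
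\begin{equation}
\int_0^\infty\!\dd u\,e^{-(\beta_1+\beta_2)u}=\frac1{\beta_1+\beta_2}\leq\frac{1}{2\sqrt{\beta_1\beta_2}}.
\end{equation}
Since $f\propto\beta^{n-1}$ at small $\beta$, Eq.~\eqref{eq:average} converges for $n>1/2$, which is $q<3$.

The bound~\eqref{eq:bound} does not involve $f$. Finiteness therefore holds for any normalized weight, of either sign, such that
\begin{equation}
\int_0^\infty\!\dd\beta\,|f(\beta)|\left(\beta^{-s}+\beta^r\right)<\infty
\label{eq:criterion}
\end{equation}
for some $s>1/2$ and all $r>0$. Different fields may have different weights. A fixed size, which is the Gaussian limit $q\to1$, is included. So are the profiles of Ref.~\cite{BBW} whenever their exponents satisfy $\nu_i>1/2$.\footnote{These profiles are finite linear combinations of $[2/(1+\sqrt{1+u/M_i^2})]^{2\nu_i+j}$ with integers $j\geq0$. Each such function $F$ is completely monotone and analytic at $u=0$. It is therefore the Laplace transform of a positive weight with finite positive moments, and $\langle\beta^{-s}\rangle=\Gamma(s)^{-1}\int\dd u\,u^{s-1}F$ is finite for $0<s<\nu_i$. Our gauge contact vertices differ from theirs, so their fits do not carry over directly.}

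\paragraph*{Heavy states.} Add scalars and fermions $X$ with masses of order $M_X$ to $\mathcal L_0$. They may have any local renormalizable interactions with each other and with the SM gauge fields and fermions. They may also couple to $\hat H$ through dimension-four products of averaged fields, with $\hat X$ defined as $\hat\psi$ is. We assume that the heavy scalars have no expectation values for $H=0$ and that symmetry forbids terms linear in them. Appendix~\ref{app:heavy} shows the following.

\emph{Let $1<q<3$, and hold $m_H^2$, $\lambda$, $\kappa_i$ and the low-energy gauge and Yukawa couplings fixed. At every order, the effect of $X$ on the Green functions of the normalized light fields is $\mathcal O(M_X^{-\eta})$ as $M_X\to\infty$, for every}
\begin{equation}
\eta<\min\left(1,\;4n-2\right).
\label{eq:eta}
\end{equation}

In particular, $m_H^2$ need not be readjusted, even logarithmically. As an example, take a Dirac fermion of hypercharge $Y_X$ with no other interaction. It first affects the Higgs mass at two loops, where in the SM it contributes in proportion to $g'^4M_X^2$. Here the Abelian flow is linear, and it suffices to insert the vacuum polarization $\Pi$ into the seagull,
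\begin{align}
\delta m_H^2&=\frac{3g'^2}{64\pi^2}\int_0^\infty\!\dd u\,F_q^2(u)\,\Pi(u),\label{eq:twoloop}\\
\Pi(u)&=\frac{g'^2Y_X^2}{2\pi^2}\int_0^1\!\dd x\,x(1-x)\ln\Big[1+\frac{x(1-x)u}{M_X^2}\Big].\nonumber
\end{align}
For $q<2$ and $M_X\gg M$ one may use $\Pi\simeq g'^2Y_X^2u/(60\pi^2M_X^2)$, which gives
\begin{equation}
\delta m_H^2\simeq\frac{g'^4Y_X^2}{2560\pi^4(3-q)(2-q)}\,\frac{M^4}{M_X^2}.
\end{equation}
For $2<q<3$ the integral is dominated by $u\sim M_X^2$ and scales as $M^{4n}M_X^{2-4n}$. The exponent $4n-2$ in Eq.~\eqref{eq:eta} is therefore attained.

%=====================================================================
\section{Naturalness and observables}\label{sec:pheno}
%=====================================================================
\paragraph*{Tuning.} With $(m_h,m_W,m_Z,m_t)=(125.20,\allowbreak 80.37,\allowbreak 91.19,\allowbreak 172.57)$~GeV~\cite{PDG}, the leading terms of Eq.~\eqref{eq:dm} give
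\begin{equation}
\Delta\simeq\frac{\left|4.763\,\Lambda_4^2-1.476\,\Lambda_2^2\right|}{{\rm TeV}^2}\equiv c_q\left(\frac{M}{\rm TeV}\right)^2.
\label{eq:Delta}
\end{equation}
Table~\ref{tab:tuning} compares this with the leading terms of Ref.~\cite{Ahmadvand}. For its benchmarks $q=11/9$, $4/3$ and $5/3$, the scale at which $\Delta=10$ rises from $3.4$--$4.7$~TeV to $4.8$--$5.6$~TeV. The monopole $q=2$, which diverges in that model, is now finite. The numerical gain is modest and comes from the additional form factors in the top loop. The small coefficient at $q=2$ reflects an accidental zero of Eq.~\eqref{eq:Delta} at $q\simeq2.10$, which higher orders will shift.

\begin{table}[t]
\caption{Coefficient $c_q$ of Eq.~\eqref{eq:Delta} and the scale $M_{10}$ (TeV) at which $\Delta=10$. All entries keep only the one-loop terms of order $M^2$.}
\label{tab:tuning}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
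 &\multicolumn{2}{c}{Ref.~\cite{Ahmadvand}}&\multicolumn{2}{c}{weight $f$}&\multicolumn{2}{c}{weight $f^\circ$}\\
$q$&$c_q$&$M_{10}$&$c_q$&$M_{10}$&$c_q$&$M_{10}$\\
\hline
$\to1$&0.70&3.8&0.45&4.7&1.99&2.2\\
$11/9$&0.58&4.2&0.43&4.8&1.87&2.3\\
$4/3$&0.46&4.7&0.41&4.9&1.81&2.4\\
$5/3$&0.86&3.4&0.32&5.6&1.55&2.5\\
$2$&$\infty$&---&0.11&9.5&1.05&3.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Oblique corrections.} After symmetry breaking the gauge-boson mass matrix is multiplied by $F_q^2$. At Minkowski momentum $p$, the mixing of $W^3$ with the hypercharge boson is $\Pi_{3B}(p^2)=\frac14gg'v^2F_q^2(-p^2)$. The tree-level oblique parameters~\cite{PT} are then $T=U=0$, by custodial symmetry, and
\begin{equation}
S=\frac{16\pi}{gg'}\Pi_{3B}'(0)=8\pi v^2\langle\beta\rangle\simeq1.5\left(\frac{\rm TeV}{M}\right)^2.
\label{eq:S}
\end{equation}
Data allow $S$ to be at most of order $0.1$~\cite{PDG}. This requires $M\gtrsim4$~TeV and hence $\Delta\gtrsim5$ for the benchmarks. The prescription of Ref.~\cite{Ahmadvand}, with one factor $F_q$ in the mass matrix, gives half of Eq.~\eqref{eq:S}. Its untuned region, $M\lesssim1.8$~TeV, has $S\gtrsim0.23$ and is likewise disfavoured.

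\paragraph*{A weight of zero mean.} Equation~\eqref{eq:S} depends only on the mean size, and neither gauge invariance nor Eq.~\eqref{eq:criterion} requires a positive weight. In the spirit of Symanzik improvement~\cite{Symanzik}, consider
\begin{align}
f^\circ(\beta)&=\left(1+n-nM^2\beta\right)f(\beta),\nonumber\\
F_q^\circ(u)&=F_q-uF_q'=1-\frac{q\,u^2}{2M^4}+\dots
\label{eq:zero}
\end{align}
This weight is normalized, has zero mean and has the same power at small $\beta$ as $f$. It is no longer a probability distribution, but finiteness and decoupling hold as before.

Expanding Eq.~\eqref{eq:hats} in moments shows that the classical Lagrangian now differs from the SM only at order $1/M^4$. Thus $S=T=U=0$ at tree level. At the $Z$ pole the mass matrix changes by the fraction $q\,m_Z^4/M^4$, about $10^{-4}$ for $M=1$~TeV. The integrals $\Lambda_p^2$ are given in Eq.~\eqref{eq:Lzero}, and at $M=1$~TeV the benchmarks have $\Delta=1.5$--$1.9$. We have not computed the loop contributions to precision observables or compared with collider data. Both are needed before this region can be called viable.

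%=====================================================================
\section{Renormalization-group consequences}\label{sec:rg}
%=====================================================================
The list of counterterms in Sec.~\ref{sec:mass} fixes the dependence on the renormalization scale $\mu$. To all orders,
\begin{equation}
\frac{\dd m_H^2}{\dd\ln\mu}=\frac{\dd\lambda}{\dd\ln\mu}=0,\qquad\frac{\dd\kappa_{1,2}}{\dd\ln\mu}=-\frac1{48\pi^2}.
\end{equation}
The last coefficient is the usual one-loop contribution of a scalar doublet. The gauge couplings run as in the SM without a Higgs, and the Yukawa couplings run only through $Z_\chi$. At momenta far below $M$, the ordinary SM logarithms appear in the finite loop integrals.

The behaviour of the potential at large fields follows directly from Eq.~\eqref{eq:V1}. For $\lambda\phi^2\geq-m_H^2$ all boson terms are non-negative. Applying $\ln(1+x)\leq x$ to the top term gives
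\begin{equation}
V_{\rm tree}+V_1\geq\frac12\Big(m_H^2-\frac{3y_t^2}{8\pi^2}\Lambda_4^2\Big)\phi^2+\frac\lambda4\phi^4.
\end{equation}
For any $\lambda>0$, the top loop therefore cannot produce the large-field instability of the SM at this order.

%=====================================================================
\section{Positivity and the ultraviolet completion: an outlook}\label{sec:uv}
%=====================================================================
The construction does not solve the positivity problem noted in Ref.~\cite{Ahmadvand}. In the broken phase a boson propagator is $D(u)=1/(u+m^2F_q^2)$. A positive spectral representation of unit total weight would imply $-D'\geq D^2$, by the Cauchy--Schwarz inequality. Then $F_q^2$ would be non-decreasing, which no form factor that vanishes at infinity can satisfy. The violation is of order $m^2/M^2$. The form factor is also singular at the timelike momentum $p^2=nM^2$.

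We therefore make no claim about a unitary $S$-matrix at energies of order $M$. Nor have we derived Eq.~\eqref{eq:LH} from a confining theory. The rule that other fields couple to the Higgs only through their averages is an assumption about the underlying dynamics. What we have shown is that radiative corrections never require a counterterm that violates it.

%=====================================================================
\section{Conclusions}\label{sec:conclusions}
%=====================================================================
Averaging the gradient flow over a distribution of sizes gives Tsallis form factors to the gauge, Yukawa and quartic interactions of the Higgs with exact gauge invariance. In the resulting theory the Higgs mass is finite to all orders for $1<q<3$ and diverges for $q\geq3$. Heavy scalars and fermions decouple to all orders. These results extend the one-loop statements of Refs.~\cite{Ahmadvand,BBW}, and they do not require the higher-derivative gauge sector of Ref.~\cite{BC2}.

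For a positive size distribution, the $S$ parameter pushes $M$ to about $4$~TeV or more. A weight of zero mean removes this tree-level constraint and allows $\Delta<2$ at $M=1$~TeV. The remaining problems are a comparison with data at loop level and a unitary description of the states near $M$.

\appendix

%---------------------------------------------------------------------
\section{Gauge modes and Feynman rules}\label{app:rules}
\paragraph*{Damping the gauge modes.} Equations~\eqref{eq:flow} do not damp pure gauge fluctuations. Following Refs.~\cite{Luscher10,Luscher13}, let $A'(t)$ and $\psi'(t)$ solve
\begin{align}
\partial_tA'_\mu&=D'_\nu G'_{\nu\mu}+D'_\mu\,\partial\!\cdot\!A',\nonumber\\
\partial_t\psi'&=\left(D'^2-\partial\!\cdot\!A'\right)\psi',
\label{eq:damped}
\end{align}
with the same initial values. They are the gauge transforms of $A(t)$ and $\psi(t)$ by $\Omega(t)$, where $\partial_t\Omega=-(\partial\!\cdot\!A')\,\Omega$ and $\Omega(0)=1$.

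Because $\Omega$ depends on $t$, the primed fields cannot be averaged directly. Fix a reference time $t_*>0$ and change the integration variable to $H'=\Omega(t_*)H$. This pointwise unitary rotation has unit Jacobian. By gauge invariance, $\mathcal L_H$ keeps its form in terms of $H'$ and
\begin{align}
\hat A'_\mu&=\int\!\dd\beta\,f\left[\mathcal W_\beta A'_\mu(\beta)\mathcal W_\beta^{-1}+\mathcal W_\beta\partial_\mu\mathcal W_\beta^{-1}\right],\nonumber\\
\hat\psi'&=Z_\chi^{1/2}\int\!\dd\beta\,f\,\mathcal W_\beta\psi'(\beta),\label{eq:primed}\\
\mathcal W_\beta&=\Omega(t_*)\Omega(\beta)^{-1}=\mathcal P\exp\Big[-\!\int_\beta^{t_*}\!\dd t\,\partial\!\cdot\!A'(t)\Big].\nonumber
\end{align}
Only damped fields at positive flow times appear.

The Green functions of Sec.~\ref{sec:mass} are the connected Euclidean functions of $H'$, $\hat H'$ and the renormalized fields of $\mathcal L_0$. They are taken in a covariant gauge and with an infrared regulator. Gauge-invariant quantities do not depend on $t_*$.

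\paragraph*{The flow theorem for $\mathcal L_0$.} References~\cite{LW,Luscher13,HMS} impose Eqs.~\eqref{eq:damped} with Lagrange multipliers, of dimension $3$ for bosons and $5/2$ for fermions. There are no counterterms at $t>0$, because flow lines form no loops. At $t=0$, a new counterterm must contain a multiplier and have dimension at most four.

Apart from scalar tadpoles, which we exclude, the candidates are a multiplier times one field with matching quantum numbers. For a non-Abelian gauge field the BRS identities exclude this term, for any matter content~\cite{LW}. For the U(1) factor the flow is linear and the field, which includes the coupling, is not renormalized. For matter fields the term is the rescaling $Z_\chi$, in general a matrix in flavour space. The flow equations contain no Dirac matrices, and chirality enters only through the validity of the BRS identities.

\paragraph*{Diagrams.} Iterating Eqs.~\eqref{eq:damped} expresses a field at time $t$ as a sum of trees. The root is at time $t$, the leaves are at time zero, and a line spanning a time $\alpha$ carries $e^{-\alpha k^2}$. The lengths along any path from the root to a leaf add up to $t$. A diagram of the full theory has three kinds of elements.
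\begin{itemize}
\item A \emph{link} represents one occurrence of $\hat A'$ or $\hat\psi'$ and has its own size $\beta$. We draw it as an edge, with no momentum dependence, from a vertex of $\mathcal L_H$ to a \emph{node}. By Eq.~\eqref{eq:primed}, the node carries trees whose roots lie at times between $\beta$ and $t_*$.
\item The \emph{local part} consists of the nodes, their trees, and the lines and vertices of $\mathcal L_0$ that join the leaves.
\item The \emph{Higgs part} consists of the vertices of $\mathcal L_H$, the propagators of $H'$, and one \emph{chain} for each occurrence of $\hat H'$. A chain also has its own size. We treat $m_H^2$ as a vertex.
\end{itemize}
With $\mathcal V=\hat D'^2-\partial^2$, the chains are the terms of
\begin{align}
e^{\beta\hat D'^2}=\sum_{l\geq0}\int\prod_{j=0}^l\dd\alpha_j\,&\delta\Big(\beta-\sum_j\alpha_j\Big)\nonumber\\
&\times e^{\alpha_0\partial^2}\mathcal V\cdots\mathcal V\,e^{\alpha_l\partial^2}.
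\label{eq:chain}
\end{align}
Apart from the delta function, this is an ordinary scalar line in the Schwinger representation. The links are the only edges between the Higgs part and the local part.

%---------------------------------------------------------------------
\section{Finiteness to all orders}\label{app:proof}
Let $\mathcal A$ be the sum of the diagrams of a given order with $K$ labelled sizes, counterterms included. We derive Eq.~\eqref{eq:bound} using the standard power counting of subtracted Feynman integrals in the parametric representation~\cite{Weinberg,Hepp,Smirnov}. It suffices to expand about $H=0$, since an expectation value only adds external legs of zero momentum.

\paragraph*{Hard subgraphs.} Give each propagator a Schwinger parameter, so that every line other than a link has a length. Ultraviolet singularities arise when a set of lengths is of order $\rho\to0$ and the corresponding loop momenta are of order $\rho^{-1/2}$. The edges that carry these momenta form disjoint one-particle irreducible subgraphs $\gamma$, which we call hard.

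A cycle that enters a tree must pass through at least one leaf. Every flow vertex in $\gamma$ is therefore joined to $t=0$ by short lines and lies at a time of order $\rho$. Expanded in its external momenta, $\gamma$ acts as a local four-dimensional operator. By dimensional analysis its coefficient scales as
\begin{equation}
\rho^{(d-4)/2},
\label{eq:scaling}
\end{equation}
where $d$ is the total dimension of the external legs and derivatives. Insertions of $m_H^2$ add positive powers of $\rho$, and subtracted subdivergences add logarithms. The legs count as follows.
\begin{itemize}
\item A boson or ghost leg has dimension $1$ and a fermion leg $3/2$. This includes a link that leaves $\gamma$ from the Higgs part.
\item An \emph{outgoing} leg is a flow line that leaves $\gamma$ towards its root, or a link that leaves $\gamma$ from its node. It acts as a source for the flowed field, and has dimension $3$ for a boson and $5/2$ for a fermion.
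\item A factor $\int\dd t\,\partial\!\cdot\!A'(t)$ from $\mathcal W_\beta$, attached to a node of $\gamma$ with $t\gg\rho$, has dimension $0$. We call it a \emph{spectator}.
\end{itemize}
A chain that lies only partly in $\gamma$ counts as an ordinary scalar line, because a segment outside $\gamma$ absorbs the delta function in Eq.~\eqref{eq:chain}. If its junction with the $H'$ propagator lies in $\gamma$, the extra length integration adds a factor $\rho$.

\paragraph*{A hard link has a small size.} A link in $\gamma$ lies on a cycle of $\gamma$. From the node this cycle enters a tree at its root and must leave it at a leaf. The root time is the length of this path and is therefore of order $\rho$. The root time also lies between $\beta$ and the fixed $t_*$, so $\beta=\mathcal O(\rho)$. A chain that lies entirely in $\gamma$ has $\beta=\mathcal O(\rho)$ as well, by Eq.~\eqref{eq:chain}.

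\paragraph*{Classification.} Every hard subgraph is of one of three types.

(a) It lies in the Higgs part and contains no vertex with a factor $\hat H'$. The remaining vertices have at most two Higgs lines, and a chain ends on a vertex of the excluded kind. Thus $\gamma$ is a single closed loop of $H'$ propagators with external $\hat A'$ legs.

(b) It lies in the local part.

(c) It is of neither type. Then \emph{$\gamma$ contains at least two sizes of order $\rho$}. Indeed, if $\gamma$ meets both parts, it contains at least two links, since cutting a single one would disconnect it. If it lies in the Higgs part, a cycle passes through a vertex with factors $\hat H'$. Having no links, this cycle must traverse two complete chains.

\paragraph*{Fixed sizes.} At fixed positive sizes, type (c) cannot occur as $\rho\to0$. The divergences of type (b) are those of the flowed correlation functions of $\mathcal L_0$. The flow theorem removes them, including the ones at the products in Eq.~\eqref{eq:primed}.

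The loops of type (a) add up to ${\rm Tr}\ln(-\hat D'^2)$. This is the one-loop action of a free doublet in the background $\hat A'$. Its field-dependent divergence is
\begin{equation}
\frac{\ln\Lambda^2}{96\pi^2}\int\!\dd^4x\sum_{i=1}^2\frac14\big(\hat G^a_{i,\mu\nu}\big)^2,
\end{equation}
which is cancelled by $\kappa_{1,2}$. The cancellation is an identity in $\hat A'$ and so holds at fixed sizes. Hence $\mathcal A$ is finite.

\paragraph*{Small sizes.} Now scale $k$ of the sizes by $\rho\to0$. A link or chain that carries no hard momentum has a regular expansion in its size. Subgraphs of type (a), and those of type (b) with no flow vertex or node, do not involve the sizes and are already renormalized. Two cases remain.

A subgraph of type (b) with a flow vertex or node has an outgoing leg, found by following the tree towards its link. If the leg is a vector, rotational invariance requires a further leg or a derivative. If it is a spinor, a second spinor is required. In both cases $d\geq4$, and Eq.~\eqref{eq:scaling} allows only logarithms.

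For type (c) we show that $d\geq2$. Apart from spectators, an operator with $0<d<2$ consists of a single vector, derivative, ghost, spinor or Higgs doublet. Spectators are scalars in the adjoint representation. These operators are therefore excluded by rotational invariance, ghost number or the centre of SU(2).

If $d=0$, all external legs are spectators. Every link attached to the Higgs part of $\gamma$ then belongs to $\gamma$ and has a small size. In the ordered exponential $\mathcal W_\beta$ the spectators stand to the left of the hard insertions. Summed over, and at zeroth order in derivatives, they multiply all these links by one and the same constant gauge rotation. The Higgs part of $\gamma$ has no other legs and is invariant under this rotation. The $d=0$ terms with spectators thus cancel in $\mathcal A$, and the term without them is a vacuum diagram. We may subtract these terms diagram by diagram without changing $\mathcal A$.

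Each subgraph of type (c) therefore grows at most as $1/\rho$ and uses at least two of the $k$ scaled sizes. Disjoint subgraphs use different sizes. Up to logarithms,
\begin{equation}
\mathcal A=\mathcal O\big(\rho^{-\lfloor k/2\rfloor}\big).
\label{eq:k}
\end{equation}

\paragraph*{Sectors.} Order the sizes below $t_*$ as $\beta_1\leq\dots\leq\beta_L\leq\beta_{L+1}\equiv t_*$ and set $\rho_k=\beta_k/\beta_{k+1}$. The limit $\rho_k\to0$ scales the $k$ smallest sizes. Once the flow times of the vertices are ordered, every length is a sum of independent positive parameters, and the integral can be split into Hepp sectors~\cite{Hepp}. In each sector the scaling regions are nested and their powers multiply. Equation~\eqref{eq:k} then bounds $\mathcal A$, up to logarithms, by a constant times
\begin{equation}
\prod_{k=1}^L\rho_k^{-k/2}=\prod_{i=1}^L\left(\frac{t_*}{\beta_i}\right)^{1/2}.
\end{equation}
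The logarithms are absorbed by replacing $1/2$ with any $s>1/2$. Sizes above $t_*$ only enlarge the ranges of finitely many time integrations over bounded heat kernels, which gives at most a power. This establishes Eq.~\eqref{eq:bound}.

%---------------------------------------------------------------------
\section{Decoupling of heavy states}\label{app:heavy}
The heavy fields belong to the local part, and each $\hat X$ is a link. The classification of Appendix~\ref{app:proof} is unchanged. So are the bounds on $d$, because operators with a single scalar leg are forbidden by assumption.

In the large-mass expansion~\cite{Smirnov} the hard subgraphs contain the heavy propagators and are one-particle irreducible with respect to all other edges. Equation~\eqref{eq:scaling} applies with $\rho=1/M_X^2$. Let $k$ be the number of sizes of order $\rho$ or smaller.

If $k=0$, every subgraph that depends on $M_X$ lies in the local part. Terms with $d<4$ would be masses for the gauge bosons or the chiral SM fermions, which gauge invariance forbids. Terms with $d=4$ and no outgoing leg renormalize the fields and couplings of $\mathcal L_0$~\cite{AC}. Those with an outgoing leg have the form of the boundary terms in Appendix~\ref{app:rules} and obey the same BRS identities. They rescale and mix the flowed fermions, which redefines the Yukawa matrices. All the $d=4$ terms are thus absorbed into the quantities held fixed. Terms with $d>4$ are suppressed by at least $1/M_X$.

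If $k\geq1$, the weights supply a factor $(M^2\rho)^{nk}$. With Eq.~\eqref{eq:k}, the contribution scales as $\rho^{nk-\lfloor k/2\rfloor}$. For $n>1/2$ the smallest exponent is $n$, at $k=1$, or $2n-1$, at $k=2$. These give $M_X^{-2n}$ and $M_X^{2-4n}$. Since $2n>1$, the slowest decrease among all cases is $M_X^{-\min(1,4n-2)}$ times logarithms, which is Eq.~\eqref{eq:eta}.

%---------------------------------------------------------------------
\section{The one-loop potential}\label{app:oneloop}
\paragraph*{Quadratic action.} At linear order Eq.~\eqref{eq:primed} gives
\begin{equation}
\hat A'_\mu=F_q(u)\,A^T_\mu+e^{-t_*u}A^L_\mu,
\end{equation}
where $T$ and $L$ denote the transverse and longitudinal parts. In Landau gauge $A^L=0$. Expand about $A=0$ and the constant field $H_0=(0,\phi/\sqrt2)^T$, held in place by a source coupled to $\hat H'$.

The source cancels the first variation of the potential, so the second-order part of $\hat H'$ does not enter the quadratic action. The second-order part of $\hat A'$ does not enter either, since $\hat D'_\mu H'$ vanishes on the background. The linear mixing of gauge and scalar fluctuations is proportional to $\partial\!\cdot\!\hat A'=0$. Hence $\delta\hat H'=F_q\,\delta H'$, and the kinetic term reduces to $|\partial_\mu\delta H'|^2+|\hat A'_\mu H_0|^2$.

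Each boson therefore has the inverse propagator $u+m_j^2(\phi)F_q^2$, with
\begin{align}
m_h^2(\phi)&=m_H^2+3\lambda\phi^2,& m_G^2(\phi)&=m_H^2+\lambda\phi^2,\nonumber\\
m_W^2(\phi)&=\tfrac14g^2\phi^2,& m_Z^2(\phi)&=\tfrac14(g^2+g'^2)\phi^2.
\end{align}
The top kernel is $i\slashed k+m_t(\phi)F_q^2$ with $m_t(\phi)=y_t\phi/\sqrt2$. Its determinant is $[u+m_t^2(\phi)F_q^4]^2$ for each colour. With $\dd^4k/(2\pi)^4\to u\,\dd u/(16\pi^2)$, these determinants give Eq.~\eqref{eq:V1}.

As a check, consider the term of order $M^2$ in a general covariant gauge with parameter $\xi$. At zero external momentum, the longitudinal mode contributes to the seagull in proportion to $\xi\int\dd u\,e^{-2t_*u}$. It contributes the opposite amount to the diagram with two cubic vertices. The result is independent of both $\xi$ and $t_*$.

\paragraph*{Integrals.} Set $z=[1+u/(nM^2)]^{-1}$, so that $F_q=z^n$ and $|\dd u|=nM^2\dd z/z^2$. Then $\Lambda_p^2=nM^2/(pn-1)$, which is Eq.~\eqref{eq:K}. For $q<2$ the same substitution gives $\int\dd u\,uF_q^2=M^4/[2(3-q)(2-q)]$, used after Eq.~\eqref{eq:twoloop}.

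For the weight of zero mean, $F_q^\circ=z^n[1+n(1-z)]$. The binomial expansion reduces the integral to Beta functions,
\begin{equation}
\int_0^\infty\!\dd u\,(F_q^\circ)^p=M^2\sum_{l=0}^p\frac{p!}{(p-l)!}\prod_{j=0}^l\frac1{p+(j-1)(q-1)}.
\label{eq:Lzero}
\end{equation}
For $p=2$ this equals $(2q+3)M^2/[(3-q)(q+1)]$. At $q=4/3$ one finds $\Lambda_2^2=1.457M^2$ and $\Lambda_4^2=0.831M^2$, which give $c_q=1.81$ in Table~\ref{tab:tuning}.

\end{document}
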